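\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thurstonthm}{Thurston's Theorem}
\newtheorem*{tarskithm}{Tarski's Theorem}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Deciding equivalence to a rational map]{A short proof that Thurston
equivalence to a rational map is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonnot, Braverman and Yampolsky that
one can decide whether a postcritically finite branched covering of the sphere
is Thurston equivalent to a rational map. Either answer has a semialgebraic
witness, which Tarski's algorithm can find. The proof covers all orbifolds and
gives the rational map exactly.
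\end{abstract}

\maketitle

\section{Introduction}

This note gives a new solution of a decision problem in Complex Dynamics.
Thurston's theorem \cite{DH} says which postcritically finite branched
coverings of the sphere are equivalent to rational maps. Its criterion involves
infinitely many systems of curves, so it does not by itself settle the
following problem.

\medskip
\noindent
{\bf Problem.} {\sl From a finite description of a piecewise linear Thurston
map $f$, decide whether some rational map is Thurston equivalent to $f$, and if
so, compute its coefficients.}

\medskip
We prove the theorem of Bonnot, Braverman and Yampolsky \cite{BBY} in this form:

\begin{thm}\label{main}
There is an algorithm which, given a piecewise linear Thurston map $f$ with
arbitrary orbifold, either reports correctly that $f$ is equivalent to no
rational map, or outputs a rational map with algebraic coefficients which is
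equivalent to $f$.
\end{thm}

The proof in \cite{BBY}, written for hyperbolic orbifolds, runs two searches
side by side, one for an obstruction and one for a rational map. It enumerates
curves and mapping classes by means of Dehn twists, and supplies algorithms
that test curves for homotopy and homeomorphisms for isotopy. It then computes
the finitely many candidate rational maps \cite{Census}, approximates them with
a root-finder, and discretizes them for comparison with $f$. Bartholdi and
Dudko \cite{BD} give algorithms in the language of bisets. Parabolic orbifolds
are treated in \cite{SY} and \cite{BD}, within the larger project of deciding
Thurston equivalence in general. For polynomials there is also the tree lifting
algorithm of \cite{BLMW}.

We keep from \cite{BBY} the use of Thurston's theorem and the plan of parallel
searches. All the other steps just listed are removed by one observation. The
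curves, the homeomorphisms, \emph{and the homotopies between them} may be taken
semialgebraic. Once the homotopies are part of the witness, there is no topology
left to test: being a witness is a first-order statement about real numbers.
The coefficients of the rational map are a few more unknowns in this statement.
So we need neither the finiteness of the set of candidates nor any numerical
approximation of them, and parabolic orbifolds are handled by the same search.

Searching for semialgebraic maps with Tarski's algorithm is a known device in
algorithmic topology; see \cite{Nab,ABB}, and \cite{Kup} for a related use in
the geometrization of $3$-manifolds. What we add is its application to Thurston
maps.

\section{Thurston mappings}

\subsection{Branched coverings}
We identify the unit sphere $S^2\subset\RR^3$ with $\hat\CC$ by stereographic
projection. A \emph{Thurston map} is an orientation-preserving branched covering
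$f:S^2\to S^2$ of degree at least $2$ whose \emph{postcritical set} $P=P_f$, the
union of the forward orbits of the critical values, is finite. Thurston maps $f$
and $g$ are \emph{equivalent} if
\[
\phi_0\circ f=g\circ\phi_1
\]
for some orientation-preserving homeomorphisms $\phi_0,\phi_1$ of $S^2$ which
agree on $P$ and are isotopic rel $P$. (Coverings of degree $1$ are all
equivalent to the identity, and we ignore them.)

\medskip
\noindent{\bf The orbifold.}
For $x\in P$ let $N(x)\in\{2,3,\dots,\infty\}$ be the least common multiple of
the local degrees of the iterates $f^k$ at the points of $f^{-k}(x)$, $k\ge1$.
The orbifold of $f$ is \emph{hyperbolic} if $\sum_{x\in P}(1-1/N(x))>2$. If it is
not, then either $|P|\le3$, or $|P|=4$ and $N\equiv2$ on $P$. In the last case
$f$ has \emph{signature $(2,2,2,2)$}.

\medskip
\noindent{\bf Obstructions.}
A simple closed curve in $S^2\sm P$ is \emph{trivial} if one of its two sides
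contains at most one point of $P$. A \emph{multicurve} is a family
$\Gamma=\{\gamma_1,\dots,\gamma_m\}$ of disjoint, nontrivial, pairwise
non-homotopic simple closed curves in $S^2\sm P$. It is \emph{stable} if each
component of each $f^{-1}(\gamma_j)$ is trivial or homotopic to some $\gamma_i$.
Its \emph{transition matrix} has entries
\[
M_{ij}=\sum_\alpha \frac1{\deg(f:\alpha\to\gamma_j)},
\]
summed over the components $\alpha$ of $f^{-1}(\gamma_j)$ homotopic to
$\gamma_i$. A stable multicurve is an \emph{obstruction} if $M$ has a real
eigenvalue $\lambda\ge1$.

\medskip
\noindent{\bf Affine models.}
The quotient of $\RR^2$ by the maps $x\mapsto\pm x+v$, $v\in\ZZ^2$, is the
surface of a tetrahedron. Indeed, the triangle with vertices $(0,0)$, $(1,0)$,
$(0,1)$ is a fundamental domain, and its midlines cut it into the four faces.
For an integer matrix $A$ with $\det A\ge2$ and $b\in\{0,\frac12\}^2$, the map
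$x\mapsto Ax+b$ descends to an explicit piecewise linear Thurston map $L_{A,b}$
of this surface.

\begin{thurstonthm}
Let $f$ be a Thurston map.
\begin{enumerate}
\item If the orbifold of $f$ is hyperbolic, then $f$ is equivalent to a rational
map if and only if it has no obstruction.
\item If $|P|\le3$, then $f$ is equivalent to a rational map.
\item If $f$ has signature $(2,2,2,2)$, then it is equivalent to some $L_{A,b}$.
The map $L_{A,b}$ is equivalent to a rational map if and only if $A$ is scalar
or has non-real eigenvalues.
\end{enumerate}
\end{thurstonthm}

Part (1) is the main theorem of \cite{DH}, and (2) holds because the
Teichm\"uller space of $(S^2,P)$ is then a point. For (3) see \cite[\S9]{DH} and
\cite[Chapter~3]{BM}.

\subsection{A piecewise linear input}\label{input}
As in \cite{BBY}, the input $f$ is a self-map of the boundary of a convex
polyhedron, given by affine maps on the triangles of a triangulation with
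rational vertices. The critical points are among the vertices. So the local
degrees, the set $P$ and the function $N$ are computed by inspecting the
vertices and following finitely many finite orbits. We transport $f$ and the
maps $L_{A,b}$ to $S^2$ by radial projection. Their graphs are then given by
explicit formulas in the sense of \S\ref{tarski}, and the points of $P$ have
algebraic coordinates.

\section{Outline of the proof of Theorem \ref{main}}

We will construct three algorithms with input $f$.
\begin{itemize}
\item[$A_1$] halts if and only if $f$ has an obstruction.
\item[$A_2$] halts if and only if $f$ is equivalent to a rational map, and then
outputs such a map with algebraic coefficients.
\item[$A_3$] halts if and only if $f$ is equivalent to some $L_{A,b}$ for which
$A$ is not scalar and has real eigenvalues.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}, given $A_1$, $A_2$ and $A_3$]
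If the orbifold of $f$ is hyperbolic, run $A_2$ in parallel with $A_1$.
Otherwise, run $A_2$ in parallel with $A_3$. By Thurston's Theorem, exactly one
of the two algorithms halts. If it is $A_2$, return its output. If it is the
other one, then $f$ is equivalent to no rational map.
\end{proof}

\section{Some semialgebraic preliminaries}

\subsection{Searching for semialgebraic sets}\label{tarski}
A \emph{formula} is built from polynomial equations and inequalities with real
algebraic coefficients, using Boolean connectives and quantifiers over real
numbers. A set is \emph{semialgebraic} if it has the form $\{x:\theta(x,c)\}$,
where $\theta$ is a formula and $c$ is a vector of arbitrary real parameters. By
quantifier elimination this is the usual notion. A map is semialgebraic if its
graph is. Rational maps are semialgebraic, and so are compositions of
semialgebraic maps. Connected components of semialgebraic sets are semialgebraic
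\cite[\S2.4]{BCR}.

\begin{tarskithm}[\cite{Tar}; see also {\cite[\S5.2]{BCR}}]
There is an algorithm which decides whether a formula without free variables is
true. If $\exists c\,\Psi(c)$ is true, then $\Psi(c)$ holds for some vector $c$
of real algebraic numbers.
\end{tarskithm}

Such a vector can be found by trying all of them in turn. An algebraic number is
recorded as a polynomial together with an isolating interval, from which
bisection gives it to any precision.

A \emph{condition} is a formula which may also contain expressions $x\in U_i$,
for finitely many unknown sets $U_i\subset\RR^{n_i}$. A \emph{solution} assigns
real numbers to the free variables and semialgebraic sets to the $U_i$ so that
the condition is true. Representing maps by their graphs, a condition can say
that an unknown map is continuous, injective or surjective, that two
compositions are equal, or that an unknown set is open.

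\begin{lem}\label{search}
There is an algorithm which, given a computable list of conditions, halts if and
only if one of them has a solution. It then outputs a solution in which the
values of the free variables are algebraic.
\end{lem}

\begin{proof}
Run through all conditions in the list and all choices of one formula
$\theta_i(x,c_i)$ for each unknown set $U_i$. Replacing $x\in U_i$ by
$\theta_i(x,c_i)$ turns the condition into a formula $\Psi(c)$, where $c$
collects the $c_i$ and the original free variables. Decide whether
$\exists c\,\Psi(c)$. If so, find an algebraic $c$ and halt. Every solution
arises from some choice of the $\theta_i$ and of a real vector $c$.
\end{proof}

\subsection{Curves, homeomorphisms and homotopies}
We use two textbook facts about a finite set $P\subset S^2$; see
\cite[Chapters 1--2 and Theorem 8.8]{FM}.
\begin{itemize}
\item[(T1)] Every homeomorphism of $S^2$ is isotopic rel $P$ to a
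diffeomorphism. Every multicurve is isotopic in $S^2\sm P$ to a smooth one.
\item[(T2)] If an orientation-preserving homeomorphism of $S^2$ fixes $P$
pointwise and is homotopic to the identity as a self-map of $S^2\sm P$, then it
is isotopic to the identity rel $P$.
\end{itemize}

\begin{lem}\label{approx}
\
\begin{itemize}
\item[(a)] Every homeomorphism of $S^2$ is isotopic rel $P$ to a semialgebraic
one. Every multicurve is isotopic in $S^2\sm P$ to one whose curves are
semialgebraic embeddings of the unit circle $S^1\subset\CC$.
\item[(b)] Let $X$ be compact and semialgebraic, and let $Q\subset S^2$ be
finite. If two continuous semialgebraic maps $u_0,u_1:X\to S^2\sm Q$ are
homotopic, then there is a semialgebraic homotopy between them in $S^2\sm Q$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\nu(y)=y/|y|$ for $y\in\RR^3\sm\{0\}$.

(a) By (T1) we may start with a diffeomorphism $u$. By the Weierstrass theorem
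there are polynomial maps $G:\RR^3\to\RR^3$ arbitrarily $C^1$-close to $u$ on
$S^2$. Adding a small interpolating polynomial, we arrange that $G=u$ on $P$.
Diffeomorphisms form a $C^1$-open set, so $\nu((1-t)u+tG)$ is an isotopy rel $P$
from $u$ to the semialgebraic map $\nu\circ G$. The same argument, without the
interpolation, applies to a smooth embedding of finitely many circles in
$S^2\sm P$.

(b) Let $H:X\times[0,1]\to S^2\sm Q$ be a homotopy, and let $G$ be a polynomial
map with $|G-H|<\varepsilon$. Put
\[
G'(x,t)=G(x,t)+(1-t)\bigl(u_0(x)-G(x,0)\bigr)+t\bigl(u_1(x)-G(x,1)\bigr).
\]
Then $G'$ is continuous and semialgebraic, it equals $u_0$ at $t=0$ and $u_1$ at
$t=1$, and $|G'-H|<2\varepsilon$. The image of $H$ is compact, so for small
$\varepsilon$ the map $\nu\circ G'$ is defined and avoids $Q$.
\end{proof}

By (b), a condition may require that two such maps be homotopic in $S^2\sm Q$:
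we make the homotopy one more unknown. We will never need to require that two
maps are \emph{not} homotopic.

\begin{lem}\label{lift}
Let $g$ be a semialgebraic branched covering of $S^2$, let $X$ be a connected
semialgebraic set, and let $u:X\to S^2$ be continuous. If $g\circ u$ is
semialgebraic and omits the critical values of $g$, then $u$ is semialgebraic.
\end{lem}

\begin{proof}
The set $\{(x,y)\in X\times S^2: g(y)=g(u(x))\}$ is semialgebraic and is a
covering space of $X$. The graph of $u$ is the image of a section of this
covering, so it is a connected component.
\end{proof}

\section{Algorithm $A_1$: searching for an obstruction}

Choose integers $m,n\ge1$ and, for each $k=1,\dots,n$, integers
\[
0\le i_k\le m,\qquad 1\le j_k\le m,\qquad e_k\ne0 .
\]
To each such choice we attach a condition. Its unknowns are continuous injective
maps $\gamma_1,\dots,\gamma_m,\alpha_1,\dots,\alpha_n:S^1\to S^2\sm P$ and the
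two sides of each of these curves. The sides are specified as two disjoint
nonempty open subsets of $S^2$ whose union is the complement of the curve. We
require:
\begin{itemize}
\item[(O1)] the $\gamma_j$ are disjoint, each has at least two points of $P$ on
either side, and no two of them induce the same partition of $P$;
\item[(O2)] the $\alpha_k$ are disjoint, their union is
$f^{-1}(\bigcup_j\gamma_j)$, and $f(\alpha_k(z))=\gamma_{j_k}(z^{e_k})$ for all
$z\in S^1$;
\item[(O3)] if $i_k=0$, one side of $\alpha_k$ contains at most one point of $P$;
if $i_k>0$, the maps $\alpha_k$ and $\gamma_{i_k}$ are homotopic in $S^2\sm P$;
\item[(O4)] the $m\times m$ matrix with entries
$M_{ij}=\sum_{k:\,(i_k,j_k)=(i,j)}1/|e_k|$ has a real eigenvalue $\lambda\ge1$.
\end{itemize}

\begin{prop}\label{obstruction}
The map $f$ has an obstruction if and only if one of these conditions has a
solution.
\end{prop}

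\begin{proof}
Take a solution. A simple closed curve separates $p$ from $q$ exactly when its
class in $H_1(S^2\sm\{p,q\})$ is nonzero, so homotopic curves induce the same
partition of $P$. Hence (O1) makes $\Gamma=\{\gamma_j\}$ a multicurve. By (O2)
the $\alpha_k$ are the components of its preimage, and $\alpha_k$ covers
$\gamma_{j_k}$ with degree $|e_k|$. By (O3), $\Gamma$ is stable with transition
matrix $M$. By (O4) it is an obstruction.

Conversely, let $\Gamma$ be an obstruction. An isotopy of $\Gamma$ in $S^2\sm P$
lifts to an isotopy of its preimage, and so preserves stability and the
transition matrix. By Lemma \ref{approx}(a) we may therefore assume that the
$\gamma_j$ are semialgebraic embeddings. Two disjoint nontrivial curves which
induce the same partition of $P$ bound an annulus missing $P$, and so are
homotopic. This gives (O1).

Parametrize the components $\alpha_k$ of the preimage as in (O2). These
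parametrizations are semialgebraic by Lemma \ref{lift}. Reversing the direction
of $\alpha_k$ and the sign of $e_k$ where necessary, we obtain (O3), and (O4)
holds by assumption. The sides of all the curves are semialgebraic, being
components of semialgebraic sets.
\end{proof}

The algorithm $A_1$ is Lemma \ref{search} applied to this list of conditions.

\section{Algorithms $A_2$ and $A_3$: searching for an equivalence}

Let $r$ be one third of the least distance between two points of $P$, and put
\[
K=\{x\in S^2:\ |x-p|\ge r\text{ for all }p\in P\}.
\]
This is a compact deformation retract of $S^2\sm P$. For a map $g:S^2\to S^2$,
let $E(g)$ be the following condition on unknown maps $\phi_0,\phi_1$:
\begin{itemize}
\item[(E1)] $\phi_0$ and $\phi_1$ are continuous bijections of $S^2$ which agree
on $P$, and $\phi_0\circ f=g\circ\phi_1$;
\item[(E2)] $\phi_0$ is homotopic to the identity of $S^2$;
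\item[(E3)] $\phi_0|_K$ and $\phi_1|_K$ are homotopic in $S^2\sm\phi_0(P)$.
\end{itemize}

\begin{prop}\label{equivalence}
Let $g$ be a semialgebraic orientation-preserving branched covering of $S^2$.
Then $E(g)$ has a solution if and only if $g$ is a Thurston map equivalent
to $f$.
\end{prop}

\begin{proof}
Take a solution. By (E1), $\phi_0$ and $\phi_1$ are homeomorphisms, and $\phi_0$
carries the critical values of $f$ onto those of $g$ and conjugates $f|_P$ to
$g|_{\phi_0(P)}$. So $g$ is a Thurston map with $P_g=\phi_0(P)$. By (E2),
$\phi_0$ preserves orientation, and then so does $\phi_1$, by (E1). The
homeomorphism $h=\phi_0^{-1}\circ\phi_1$ fixes $P$ pointwise. By (E3), $h|_K$ is
homotopic in $S^2\sm P$ to the inclusion. Since $K$ is a deformation retract,
$h$ is homotopic to the identity on all of $S^2\sm P$. By (T2), $\phi_0$ and
$\phi_1$ are isotopic rel $P$.

Conversely, let $\psi_0\circ f=g\circ\psi_1$ be an equivalence. By Lemma
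\ref{approx}(a), $\psi_0$ is isotopic rel $P$ to a semialgebraic homeomorphism
$\phi_0$. As $P$ contains the critical values of $f$, this isotopy lifts to an
isotopy rel $f^{-1}(P)\supset P$ from $\psi_1$ to a homeomorphism $\phi_1$ with
$\phi_0\circ f=g\circ\phi_1$. By Lemma \ref{lift}, $\phi_1$ is semialgebraic on
the complement of the finite set $f^{-1}(P)$, and hence on $S^2$. The maps
$\phi_0$ and $\phi_1$ are isotopic rel $P$, which gives (E1) and (E3). Finally,
(E2) holds because $\phi_0$ has degree $1$.
\end{proof}

\noindent{\bf Construction of $A_2$.}
For $d\ge2$, let $p$ and $q$ be complex binary forms of degree $d$, and regard
the real and imaginary parts of their coefficients as free variables. The graph
of $g=[p:q]$ is given by a formula in these variables. Hence
\begin{center}
``$p$ and $q$ have no common zero in $\hat\CC$, and $E([p:q])$''
\end{center}
is a condition. The algorithm $A_2$ is Lemma \ref{search} applied to these
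conditions for $d=2,3,\dots$. By Proposition \ref{equivalence}, it halts exactly
when $f$ is equivalent to a rational map. It then outputs such a map with
algebraic coefficients.

\medskip
\noindent{\bf Construction of $A_3$.}
Apply Lemma \ref{search} to the conditions $E(L_{A,b})$, where
$b\in\{0,\frac12\}^2$ and $A$ runs over the non-scalar integer matrices with
$(\operatorname{tr}A)^2\ge4\det A\ge8$. By Proposition \ref{equivalence}, this
algorithm halts exactly when required.

\medskip
This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

The uniqueness part of Thurston's theorem played no role above. It says that,
for hyperbolic orbifolds, equivalent rational maps are M\"obius conjugate
\cite{DH}, so in that case $A_2$ finds \emph{the} rational map of $f$ up to
conjugacy. When $f$ is equivalent to a family of flexible Latt\`es maps, $A_2$
returns one member of the family.

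Uniqueness also recovers the corollary drawn in \cite{BBY}, that equivalence of
two unobstructed piecewise linear Thurston maps with hyperbolic orbifolds is
decidable. One runs $A_2$ on both maps and asks Tarski's algorithm whether the
two outputs are M\"obius conjugate.

Like the proof in \cite{BBY}, ours gives no explicit bound on the running time,
and it is not meant for practical computation. Such a bound would follow from an
estimate, in terms of the size of $f$, for the complexity of the simplest
semialgebraic witness.

\end{document}
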